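\documentclass[a4paper,12pt]{amsart}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vol}{\boldsymbol{\epsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Einstein metrics and a conservation law]
{Einstein metrics and a conservation law in projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Cap, Gover and Macbeth showed that a non-degenerate solution of the
projective metricity equation is normal exactly when its metric is
Einstein. We give a simpler proof. Parallel transport of a cotractor
along a curve is a linear oscillator, and normality asks for a
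conserved quadratic energy. Differentiating at an instant when the
oscillator passes through zero shows that the energy has no cross
term. What remains of the conservation law is the Einstein equation.
The argument needs neither a formula for the BGG splitting operator nor
a change of tractor splitting.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a connected orientable manifold of dimension $n\geq2$ with a
projective structure, that is, a class of torsion-free connections
sharing their unparametrised geodesics. Every volume form $\epsilon$ is
parallel for some member of the class: if $\tilde\nabla$ is a member
and $\tilde\nabla\epsilon=(n+1)\Upsilon\otimes\epsilon$, take
$\nabla_\xi\eta=\tilde\nabla_\xi\eta+\Upsilon(\xi)\eta+\Upsilon(\eta)\xi$.
Let $p$ be the set of members that preserve a volume form.

We use abstract indices, and write $\ce(w)$ for the densities of
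projective weight $w$. The identification $\Lambda^nTM\cong\ce(n+1)$ is
a section $\vol$ of $\Lambda^nT^*M(n+1)$, parallel for every
$\nabla\in p$. A symmetric tensor $\si^{bc}$ of weight $-2$ solves the
\emph{metricity equation} if $\nabla_a\si^{bc}$ is pure trace, that is,
if
\begin{equation}\label{metr}
\nabla_a\si^{bc}=\delta_a^b\nu^c+\delta_a^c\nu^b
\end{equation}
for some $\nu^b$. This condition does not depend on $\nabla\in p$. When
$\si$ is non-degenerate, its determinant
$$
\tau:=\si^{a_1b_1}\cdots\si^{a_nb_n}\vol_{a_1\cdots a_n}\vol_{b_1\cdots b_n}
$$
is a nowhere vanishing section of $\ce(2)$, and $\tau\si^{ab}$ is the
inverse of a pseudo-Riemannian metric $g^\si$. By a theorem of Mike\v s
and Sinjukov \cite{Mikes,Sinjukov} (see also \cite{EM}), the projective
structure is metrisable precisely when \eqref{metr} has a
non-degenerate solution. The part of this that we need is reproved
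below.

We call a metric $g$ \emph{Einstein} if $\Ric=cg$ for a constant $c$.
For $n=2$ this means constant Gaussian curvature. For $n\geq3$ it makes
no difference to allow $c$ to be a function, since the contracted
Bianchi identity then gives $(n-2)\,dc=0$ (Schur's lemma).

The theory of Bernstein--Gelfand--Gelfand (BGG) sequences \cite{CSS}
distinguishes certain solutions of \eqref{metr}, called \emph{normal}.
The main result of \v Cap, Gover and Macbeth \cite[Theorem 3.3]{CGM} is
that a non-degenerate solution $\si$ is normal if and only if $g^\si$
is Einstein. Their proof computes the BGG splitting operator. Gover and
Macbeth \cite[Section 3]{GM} later gave a direct argument, which
diagonalises a parallel tractor by changing the splitting of the
tractor bundle. These are the simplest proofs known to us.

The purpose of this note is to show that both devices can be dropped.
We follow a single cotractor $(f,\mu)$ along a curve and look at an
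instant when $f=0$. All curvature terms vanish at that instant, and the
diagonal form can simply be read off. The proof is in Section
\ref{main}, and Section \ref{rel} says which parts of it come from
earlier work.

\section{Projective tractor calculus along a curve}\label{trac}

The \emph{cotractor bundle} is $\cT^*=J^1\ce(1)$. A connection
$\nabla\in p$ splits it as $\ce(1)\oplus T^*M(1)$, and we write its
elements as pairs $(f,\mu)$. The subbundle $\{f=0\}=T^*M(1)$ is the
same for all $\nabla$. The \emph{cotractor connection} is
\begin{equation}\label{conn}
\nabla_a(f,\mu_b)=(\nabla_af-\mu_a,\ \nabla_a\mu_b+P_{ab}f),
\qquad P:=\tfrac1{n-1}\Ric .
\end{equation}
It too is independent of $\nabla\in p$ \cite{BEG}. This is the only
fact that we quote from tractor calculus.

Trivialise the density bundles by a $\nabla$-parallel density. Along a
curve with velocity $\xi$, denote covariant differentiation by a dot.
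By \eqref{conn}, a cotractor is parallel along the curve when
\begin{equation}\label{osc}
\dot f=\mu(\xi),\qquad \dot\mu=-f\,P(\xi,\cdot).
\end{equation}
This is a linear system, so \emph{the values of $\xi$, $f$ and $\mu$
can be prescribed freely at any one point}.

We regard a section $Q$ of $S^2\cT$ as a quadratic form on the fibres
of $\cT^*$. Along a solution of \eqref{osc}, the derivative $\dot Q$ of
the function $Q(f,\mu)$ equals $(\nabla_\xi Q)(f,\mu)$. Hence \emph{$Q$
is parallel if and only if it is conserved by all solutions of
\eqref{osc}}. We call $Q$ a \emph{lift} of $\si$ if its restriction to
$\{f=0\}$ is $\si$. The lifts of $\si$ are therefore the forms
\begin{equation}\label{lift}
Q=\si(\mu,\mu)+f\,v(\mu)+\la f^2,
\end{equation}
where $v$ is a vector field and $\la$ is a function.

\subsection{The splitting operator}
This subsection serves only to check that the definition of normality
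in \cite{CGM} makes sense. A covector $u$ acts on quadratic forms by
$f\,u_a\,\partial/\partial\mu_a$; in the notation of \cite{CGM} this is
the action of $X^AZ_B{}^bu_b$. Up to sign, this action is the Kostant
codifferential $\partial^*:T^*M\otimes S^2\cT\to S^2\cT$. Thus
$\partial^*\nabla Q=\pm f\Div Q$, where
$\Div Q:=\frac{\partial}{\partial\mu_a}\nabla_aQ$ is a linear form in
$(f,\mu)$.

\begin{proposition}[{cf.\ \cite[Proposition 3.1]{CGM}}]\label{split}
Each $\si$ has exactly one lift $L(\si)$ with
$\partial^*\nabla L(\si)=0$.
\end{proposition}

\begin{proof}
Let $k\in\{1,2\}$ and let $q(\mu)$ be homogeneous of degree $2-k$. By
\eqref{osc}, $\nabla_a(f^kq)\equiv kf^{k-1}\mu_aq$ modulo $f^k$, so
$$
\Div(f^kq)\equiv k(n+2-k)f^{k-1}q \pmod{f^k}.
$$
The constant is non-zero. So in \eqref{lift} exactly one $v$ makes
$\Div Q$ divisible by $f$, and then exactly one $\la$ makes it vanish.
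\end{proof}

\section{Normal solutions and conserved forms}\label{main}

\begin{definition}[{\cite[Definition 3.2]{CGM}}]
A solution $\si$ of \eqref{metr} is \emph{normal} if $L(\si)$ is
parallel.
\end{definition}

A parallel lift trivially satisfies the condition that defines
$L(\si)$. So, as noted in \cite{CGM}, $\si$ is normal if and only if it
has a parallel lift. We shall not refer to $L$ or $\partial^*$ in the
proof.

\begin{theorem}[\v Cap--Gover--Macbeth]\label{mt}
Let $n\geq2$ and let $\si$ be a non-degenerate solution of
\eqref{metr}. Then $\si$ is normal if and only if $g=g^\si$ is
Einstein.
\end{theorem}

\begin{proof}
Choose $\nabla\in p$ preserving the volume form
$|\tau|^{-(n+1)/2}\vol$, so that $\nabla\tau=0$. Let $\si_{bc}$ be the
inverse of $\si^{bc}$. The formula for the derivative of a determinant
and \eqref{metr} give
$$
0=\tau^{-1}\nabla_a\tau=\si_{bc}\nabla_a\si^{bc}=2\si_{ab}\nu^b .
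$$
Hence $\nabla\si=0$, and $\nabla$ is the Levi-Civita connection of $g$.
Trivialising densities by $|\tau|$, we have $\si=\pm g^{-1}$. The sign
does not affect the existence of a parallel lift. So $\si$ is normal if
and only if some form
$$
Q=|\mu|^2+f\,v(\mu)+\la f^2,\qquad |\mu|^2:=g^{-1}(\mu,\mu),
$$
is conserved by \eqref{osc}.

At an instant when $f=0$ we have $\dot\mu=0$, and so
\begin{equation}\label{zero}
\dot Q=\mu(\xi)\,v(\mu).
\end{equation}
As $\xi$ and $\mu$ are arbitrary, $Q$ can be conserved only if $v=0$.
When $v=0$ we have, at every instant,
\begin{equation}\label{energy}
\dot Q=2f\,(\la g-P)(\xi,\mu^\sharp)+f^2\,d\la(\xi),
\end{equation}
where $\mu^\sharp$ is the vector $g$-dual to $\mu$. This vanishes for
all $\xi,f,\mu$ if and only if $d\la=0$ and $P=\la g$. Such a $\la$
exists exactly when $g$ is Einstein.
\end{proof}

The same test at $f=0$ shows that \eqref{metr} need not be assumed in
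advance. This recovers the following statement from
\cite[Section 3]{GM}.

\begin{corollary}\label{cor}
Let $Q$ be a parallel section of $S^2\cT$ whose restriction $\si$ to
$\{f=0\}$ is non-degenerate. Then $g^\si$ is Einstein and its
Levi-Civita connection lies in $p$. The form $Q$ is degenerate if and
only if $g^\si$ is Ricci-flat.
\end{corollary}

\begin{proof}
Write $Q$ as in \eqref{lift}, using any $\nabla\in p$. At an instant
when $f=0$,
$$
0=\dot Q=(\nabla_\xi\si)(\mu,\mu)+\mu(\xi)\,v(\mu).
$$
This is \eqref{metr} with $\nu=-v/2$, so $\si$ is a normal solution.
The proof of Theorem \ref{mt} now shows that the Levi-Civita connection
of $g^\si$ lies in $p$, and that in its splitting
$Q=\pm(|\mu|^2+\la f^2)$, with $\la$ constant and
$\Ric=(n-1)\la g^\si$.
\end{proof}

\section{Relations to earlier work}\label{rel}

\subsection{The two direct proofs}
Our proof shares its beginning and its end with earlier ones. Its first
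paragraph is a standard argument for one direction of the
Mike\v s--Sinjukov theorem, and the idea of working in the Levi-Civita
scale is taken from \cite{CGM}. The closing identity \eqref{energy} is,
in scalar form, the derivative of a diagonal tractor, which appears in
the proof of \cite[Theorem 3.3]{CGM} and in \cite[Lemma 3.2]{GM}.

The simplification lies in the step between them, the reduction to a
diagonal tractor. In \cite{CGM} one writes out the connection on
$S^2\cT$, solves $\partial^*\nabla Q=0$ to obtain $L$ as an explicit
second order operator, and evaluates this operator on $\si$. In
\cite[Lemma 3.3]{GM} one writes out how $S^2\cT$ transforms under a
change of $\nabla$, completes the square to obtain a new connection,
and afterwards identifies that connection as the Levi-Civita
connection. Here the step is the single line \eqref{zero}. Both earlier
proofs are already short, so the saving is modest in length. Its effect
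is that the comparison between normality and the Einstein condition
requires only the product rule, applied to \eqref{osc} for one fixed
connection.

\subsection{Prolongation}
Theorem \ref{mt} can also be deduced from the prolongation of
\eqref{metr} found by Eastwood and Matveev \cite{EM}. This is explained
in \cite[Section 4.1]{CGM}; see also \cite{McN}. That route passes
through the projective Weyl and Cotton tensors and treats $n=2$
separately.

\subsection{Holonomy and Obata's equation}
The link between Einstein metrics and quadrics preserved by the normal
projective connection is classical; see Sasaki and Yano \cite{SY} and
Kuiper \cite{Kuiper}. Armstrong \cite{Arm} treated non-degenerate
parallel forms in tractor language. The energy itself is also familiar.
When $P=\la g$ with $\la$ constant, the parallel sections of
\eqref{conn} are the pairs $(f,df)$ with $\nabla df+\la fg=0$. This is
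the equation studied by Obata \cite{Obata}, and $|df|^2+\la f^2$ is its
well-known first integral. Such functions $f$ seldom exist on $M$,
whereas \eqref{osc} can be solved along every curve, which is all that
the proof requires.

\begin{thebibliography}{99}

\bibitem{Arm} S. Armstrong, \emph{Projective holonomy I: principles and
properties}, Ann. Global Anal. Geom. \textbf{33} (2008), 47--69;
arXiv:math/0602620.

\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover,
\emph{Thomas's structure bundle for conformal, projective and related
structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{CGM} A. \v Cap, A. R. Gover and H. R. Macbeth, \emph{Einstein
metrics in projective geometry}, Geom. Dedicata \textbf{168} (2014),
235--244; arXiv:1207.0128.

\bibitem{CSS} A. \v Cap, J. Slov\'ak and V. Sou\v cek,
\emph{Bernstein--Gelfand--Gelfand sequences}, Ann. of Math.
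\textbf{154} (2001), 97--113.

\bibitem{EM} M. Eastwood and V. S. Matveev, \emph{Metric connections in
projective differential geometry}, in: Symmetries and Overdetermined
Systems of Partial Differential Equations, IMA Vol. Math. Appl.
\textbf{144}, Springer, 2008; arXiv:0806.3998.

\bibitem{GM} A. R. Gover and H. R. Macbeth, \emph{Detecting Einstein
geodesics: Einstein metrics in projective and conformal geometry},
Differential Geom. Appl. \textbf{33} (2014), suppl., 44--69;
arXiv:1212.6286.

\bibitem{Kuiper} N. H. Kuiper, \emph{Einstein spaces and connections
I, II}, Nederl. Akad. Wetensch. Proc. \textbf{53} (1950).

\bibitem{McN} J. McNaughton, \emph{Projective geometry and PDE
prolongation}, arXiv:2405.15175.

\bibitem{Mikes} J. Mike\v s, \emph{Geodesic mappings of
affine-connected and Riemannian spaces}, J. Math. Sci. \textbf{78}
(1996), 311--333.

\bibitem{Obata} M. Obata, \emph{Certain conditions for a Riemannian
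manifold to be isometric with a sphere}, J. Math. Soc. Japan
\textbf{14} (1962), 333--340.

\bibitem{SY} S. Sasaki and K. Yano, \emph{On the structure of spaces
with normal projective connexions whose groups of holonomy fix a
hyperquadric or a quadric of $(n-2)$-dimension}, T\^ohoku Math. J. (2)
\textbf{1} (1949), 31--39.

\bibitem{Sinjukov} N. S. Sinjukov, \emph{Geodesic Mappings of
Riemannian Spaces} (in Russian), Nauka, Moscow, 1979.

\end{thebibliography}

\end{document}
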